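\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\dist}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hf}{\mathsf h}
\renewcommand{\d}{\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Dimension-Free Stability of Wasserstein Barycenters over $\mathrm{RCD}(K,\infty)$ Spaces and the Wiener Space}
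\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove stability estimates for Wasserstein barycenters in which no constant involves the dimension. On $\mathrm{RCD}(K,\infty)$ spaces that are bounded or have $K>0$, an entropy bound on the data gives a logarithmic modulus of continuity, and this modulus is optimal. On the Wiener space and on Alexandrov spaces, an upper density bound gives a variance inequality with the optimal exponent, up to logarithms. Empirical barycenters then converge at the rate $N^{-1/2}$ in $W_1$ and $N^{-1/4}$ in $W_2$, again up to logarithms, with no regularity of the transport maps. The proof replaces Laplacian comparison by a congestion problem, which corrects a Kantorovich potential on a set of small measure.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Agueh and Carlier~\cite{AC}, one averages a law $\PP$ on the space of probability measures by minimizing
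\[
\Var_\PP(\mu)=\int W_2^2(\mu,\rho)\,\d\PP(\rho).
\]
A minimizer is called a barycenter of $\PP$. We use the usual normalization of $W_p$, with cost $\dist^p$.

Carlier, Delalande and M\'erigot~\cite{CDM} showed that barycenters in a Euclidean domain depend on $\PP$ in a $\frac16$-H\"older way. Han and Zhu~\cite{HZ} reached Alexandrov spaces, with every exponent below $\frac1{12}$. In both works the constants depend on the dimension. Han and Zhu ask for a theory on RCD spaces, for the right exponent, and for dimension-free estimates in settings such as the Wiener space. In infinite dimension, Han, Liu and Zhu~\cite{HLZ} proved existence and uniqueness of barycenters under a finite entropy condition, without a rate.

The available methods use doubling, Laplacian comparison or perimeter bounds, and each of these degenerates with the dimension. We start instead from the fact that the difference of two solutions of the Hamilton--Jacobi equation is transported by the mean of their gradients. A lower bound on their Laplacians limits how much this transport can compress a set. Suppose that many source points were almost indifferent between two separated targets. They would then be carried into a thin layer between the targets, which is impossible. The main task is to obtain the Laplacian bound without a dimension. We do so by charging a price on the set where transport concentrates too much mass.

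\paragraph{Contributions.}
\begin{enumerate}[(i)]
\item We quantify the strict convexity of $W_2^2(\rho,\cdot)$ on $\mathrm{RCD}(K,\infty)$ spaces and deduce the optimal stability modulus for barycenters of bounded entropy.
\item For bounded densities on Alexandrov spaces and on the Wiener space, we prove a dimension-free variance inequality with the optimal exponent.
\item In the same setting, we obtain a nearly parametric, dimension-free rate for empirical barycenters.
\end{enumerate}

\subsection{Main quantitative stability results}

Let $(X,\dist,\mm)$ be an $\mathrm{RCD}(K,\infty)$ space, where $\mm$ is a probability measure of full support. We write $\Ent$ for the entropy relative to $\mm$.

\begin{assumption}\label{ass}
There are $D>0$ and $\kappa\ge0$ such that one of the following holds:
\begin{itemize}
\item[(B)] $\diam X\le D$ and $K\ge-\kappa/D^2$;
\item[(T)] $K\ge0$, $\kappa=0$, and $W_2^2(\nu,\mm)\le D^2(1+\Ent\nu)$ for all $\nu\in\mathcal P(X)$.
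\end{itemize}
\end{assumption}

If $K>0$, Talagrand's inequality gives (T) with $D^2=2/K$; see~\cite{LV}. We say that $X$ is of \emph{Alexandrov type} if, in addition, $(X,\dist)$ is an Alexandrov space of some finite dimension $n$ with curvature at least $-\kappa/D^2$, and $\mm=e^{-V}\mathcal H^n$ with $V$ locally bounded. Gaussian spaces, convex bodies and spheres are examples with $\kappa=0$. Every compact Alexandrov space with its normalized volume is an example for some $\kappa$~\cite{Pet}. \emph{Throughout, $C$ and $c$ denote positive constants that depend only on $\kappa$.}

For $\eps>0$ put $L=\log(e+1/\eps)$. Given $H,M\ge1$, we consider three classes of probability measures, each with its modulus $\omega$:
\begin{enumerate}[(i)]
\item $\Ent\nu\le H$, with $\omega(\eps)=H/L$ under (B) and $\omega(\eps)=H/\sqrt L$ under (T);
\item $\nu\le M\mm$, with $\omega(\eps)=Me^{-c\sqrt L}$;
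\item $\nu\le M\mm$ and $X$ of Alexandrov type, with $\omega(\eps)=\sqrt{M\eps}\,L^{3/2}$.
\end{enumerate}
Our first result concerns the convexity gap
\[
\G(\rho;\mu_0,\mu_1):=\tfrac12W_2^2(\rho,\mu_0)+\tfrac12W_2^2(\rho,\mu_1)-W_2^2\big(\rho,\tfrac{\mu_0+\mu_1}2\big)\ge0 .
\]

\begin{theorem}\label{main}
Let $\rho,\mu_0,\mu_1$ belong to one of the classes {\rm(i)--(iii)}, and let $\G(\rho;\mu_0,\mu_1)\le\eps D^2$. Let $(x,y_0,y_1)$ be a random triple such that $(x,y_\sigma)$ is an optimal coupling of $\rho$ and $\mu_\sigma$ for $\sigma=0,1$. Then, for every $1$-Lipschitz function $f$,
\[
\E|f(y_0)-f(y_1)|\le CD\,\omega(\eps).
\]
In particular,
\begin{equation}\label{W1}
W_1(\mu_0,\mu_1)\le CD\,\omega(\eps).
\end{equation}
\end{theorem}

Rajala and Sturm~\cite{RS} proved that these couplings are unique and induced by maps $T_0,T_1$. Theorem~\ref{main} is a quantitative form of their uniqueness theorem. In class (i) the triangle inequality gives $\G\le CD\sqrt H\,W_2(\mu_0,\mu_1)$, so the theorem also bounds $\|f\circ T_0-f\circ T_1\|_{L^1(\rho)}$ in terms of $W_2(\mu_0,\mu_1)$.

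Below, $W_1(\PP,\QQ)$ is computed with the ground distance $W_2$.

\begin{theorem}\label{bary}
In case {\rm(i)} assume $\int\Ent\rho\,\d\PP(\rho)\le H$. In cases {\rm(ii)} and {\rm(iii)} assume that $\rho\le M\mm$ for $\PP$-a.e.\ $\rho$. Then $\PP$ has a unique barycenter $\mu_\PP$, and every $\mu$ in the corresponding class satisfies
\begin{equation}\label{var}
\Var_\PP(\mu)-\Var_\PP(\mu_\PP)\le\eps D^2\quad\Longrightarrow\quad W_1(\mu,\mu_\PP)\le CD\,\omega(\eps).
\end{equation}
In case {\rm(iii)} one also has $W_2(\mu,\mu_\PP)\le CD(M\eps)^{1/4}L$.

If $\QQ\ne\PP$ satisfies the same hypothesis as $\PP$ and $\eta=W_1(\PP,\QQ)/D$, these conclusions hold for $\mu=\mu_\QQ$. One may take $\eps=CH\sqrt\eta$ in case {\rm(i)} and $\eps=C\eta\sqrt{\log(eM)}$ in the other cases.
\end{theorem}

\begin{proposition}\label{sharp}
The orders $1/L$ and $1/\sqrt L$ in case {\rm(i)} of Theorem~\ref{bary} are optimal, both in \eqref{var} and for the dependence on $W_1(\PP,\QQ)$. In case {\rm(iii)} of the variance inequality, the powers $\eps^{1/2}$ for $W_1$ and $\eps^{1/4}$ for $W_2$ cannot be raised.
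\end{proposition}

\subsection{Statistical consequences and comparison with related work}

Let $\PP_N$ be the empirical law of $N$ independent samples from $\PP$.

\begin{theorem}\label{stat}
In case {\rm(iii)} of Theorem~\ref{bary},
\[
\E W_1^2(\mu_{\PP_N},\mu_\PP)\le CD^2M^2\,\frac{\log^7(eMN)}N,\qquad
\E W_2^4(\mu_{\PP_N},\mu_\PP)\le CD^4M^2\,\frac{\log^8(eMN)}N .
\]
\end{theorem}

We realize the Wiener space as $\R^{\mathbb N}$ with the standard Gaussian product measure and the extended $\ell^2$ distance, which is the Cameron--Martin distance.

\begin{theorem}\label{wiener}
On the Wiener space, \eqref{W1} and Theorems~\ref{bary} and~\ref{stat} hold with $D=\sqrt2$ and universal constants, in case {\rm(i)} under {\rm(T)} and in case {\rm(iii)}.
\end{theorem}

Without a covering hypothesis on the support of $\PP$, the rate in~\cite{HZ} is $(\log\log N/\log N)^{1/(n(12+\sigma))}$ in dimension $n$, for any $\sigma>0$. Le Gouic, Paris, Rigollet and Stromme~\cite{LPRS} obtain a dimension-free parametric rate in $W_2$ when the Brenier potentials are uniformly smooth and strongly convex. Theorem~\ref{stat} allows discontinuous maps and disconnected supports.

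For transport maps in $\R^n$, M\'erigot~\cite{Mer} proved the sharp $W_1^{1/4}$ estimate for bounded source densities; see also~\cite{Ford}. The sharp $W_2^{1/3}$ estimate for uniform sources on convex bodies is in~\cite{OAI}. Wang and Wang~\cite{WW} show that for a Gaussian source and arbitrary bounded targets, the constant in any such estimate must grow with the dimension. For potentials, Letrouit and Manole~\cite{LM} have a dimension-free estimate for uniformly log-concave sources, and $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ are treated in~\cite{HZ2}. We know of no earlier stability modulus for barycenters on general $\mathrm{RCD}(K,\infty)$ spaces or on the Wiener space.

Our hypotheses are not comparable with those of~\cite{CDM,HZ}. We need no lower density bound and no condition on the supports. On the other hand, we constrain all the data, including $\QQ$, whereas those papers constrain only a positive fraction of $\PP$.

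Several ingredients have predecessors. The linear equation for the difference of two Hamilton--Jacobi solutions underlies the $L^1$ theory of Lin and Tadmor~\cite{LT}. Propagation of Laplacian bounds under the Hopf--Lax semigroup is due to Mondino and Semola~\cite{MS} and Gigli~\cite{Gig}. Our congestion problem is a variant of the Wasserstein projection under a density constraint~\cite{DMSV}. Running the heat flow for different times along a curve goes back to Daneri and Savar\'e~\cite{DS}. The last step of Theorem~\ref{stat} is the replace-one argument of Bousquet and Elisseeff~\cite{BE}.

\paragraph{Open problems.}
In case (ii) we do not obtain a H\"older modulus, and we do not know whether one holds on every $\mathrm{RCD}(K,\infty)$ space. We also leave open the removal of the hypothesis on $\QQ$, and the case of configuration spaces.

\paragraph{Organization.}
Section~\ref{s2} contains the proofs of Theorems~\ref{main} and~\ref{bary}, and Section~\ref{s3} those of Theorems~\ref{stat} and~\ref{wiener}. The congestion price is constructed in Appendix~\ref{A}. The examples for Proposition~\ref{sharp} are in Appendix~\ref{B}.

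\section{Quantitative Stability Theorems}\label{s2}

We rescale so that $D=1$, and we take $K=-\kappa$. Thus \emph{either $\kappa=0$ or $\diam X\le1$}. Under both (B) and (T), measures of finite entropy lie in $\mathcal P_2(X)$, and
\begin{equation}\label{tal}
W_2^2(\mu,\nu)\le4\big(1+\max\{\Ent\mu,\Ent\nu\}\big).
\end{equation}

\subsection{Heat flow and the Hopf--Lax semigroup}

Let $\hf_t$ be the heat flow on $\mathcal P_2(X)$ and $P_tg(x)=\int g\,\d\hf_t\delta_x$. We write $|\nabla w|$ for the minimal weak upper gradient and $\operatorname{lip}w\ge|\nabla w|$ for the local Lipschitz constant. We use the following facts from~\cite{AGS2,DS}.

The space $X$ is a length space. The entropy $\Ent\hf_t\mu$ is finite for $t>0$, is nonincreasing, and tends to $\Ent\mu$ as $t\downarrow0$. The evolution variational inequality and the contraction estimate give
\begin{align}
\tfrac12W_2^2(\hf_t\mu,\nu)-\tfrac12W_2^2(\mu,\nu)&\le t\big(\Ent\nu-\Ent\hf_t\mu+\tfrac\kappa2\big),\label{evi}\\
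W_2(\hf_t\mu,\hf_t\nu)&\le e^{\kappa t}W_2(\mu,\nu).\label{contr}
\end{align}
Two measures of finite entropy are joined by an optimal plan on geodesics, and along every $W_2$-geodesic
\begin{equation}\label{conv}
\Ent\mu_t\le(1-t)\Ent\mu_0+t\Ent\mu_1+\kappa/8 .
\end{equation}
Finally, for bounded Borel $g$ and bounded Lipschitz $w$,
\begin{equation}\label{BE}
\Lip(P_tg)\le C\|g\|_\infty/\sqrt t\quad(t\le1),\qquad
(\operatorname{lip}P_tw)^2\le e^{2\kappa t}P_t|\nabla w|^2\quad\text{everywhere}.
\end{equation}

For bounded Lipschitz $w$ and $a\ge0$, we write $\Delta w\ge-a$ if
\[
\int\nabla w\cdot\nabla h\,\d\mm\le a\int h\,\d\mm\qquad\text{for all bounded }0\le h\in W^{1,2}(X).
\]
Testing with $P_th$ and integrating in $t$ shows that this implies $P_\delta w\ge w-a\delta$ everywhere, for all $\delta>0$. Conversely, $\Delta w\ge-a$ follows from
\begin{equation}\label{crit}
\varliminf_{\delta\downarrow0}\frac1\delta\int(P_\delta w-w)h\,\d\mm\ge-a\int h\,\d\mm\qquad\text{for all bounded Borel }h\ge0 .
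\end{equation}

For bounded $g$ let
\[
Q_tg(x)=\sup_y\Big\{g(y)-\frac{\dist^2(x,y)}{2t}\Big\},\qquad Q_0g=g .
\]
This is a semigroup. For $t>0$ the function $Q_tg$ is bounded and Lipschitz, with $\Lip(Q_tg)\le\diam X/t$. If $g$ is Lipschitz, then $\Lip(Q_tg)\le\Lip g$, the supremum may be restricted to $\dist(x,y)\le2t\Lip g$, and $t\mapsto Q_tg$ is Lipschitz for the uniform norm.

\begin{lemma}\label{HL}
Let $w$ be bounded and Lipschitz with $\Delta w\ge-a$. Then
\begin{enumerate}[\rm(a)]
\item $\Delta Q_tw\ge-a-\kappa\min\{1/t,\,4t\Lip(w)^2\}$ for $t>0$;
\item for a.e.\ $t>0$, one has $\partial_tQ_tw=\frac12|\nabla Q_tw|^2$ $\mm$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrate $Q_tw(x')\ge w(y')-\dist^2(x',y')/2t$ against an optimal coupling of $\hf_\delta\delta_x$ and $\hf_\delta\delta_y$. By \eqref{contr},
\[
P_\delta Q_tw(x)\ge w(y)-a\delta-e^{2\kappa\delta}\dist^2(x,y)/2t .
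\]
Take the supremum over $\dist(x,y)\le2t\Lip w$ and apply \eqref{crit}.

(b) For each $x$ and a.e.\ $t$ one has $\partial_tQ_tw\ge\frac12(\operatorname{lip}Q_tw)^2$, by~\cite[Section~3]{AGS1}. This gives one inequality.

For the other, fix $t$ and let $u=Q_tw$. By (a), $\Delta u\ge-a'$ for some $a'$. Let $\eta\downarrow0$ and $\delta=\eta^{3/2}$. By \eqref{BE}, on a ball of radius $O(\eta)$ about $x$ we have
\[
(\operatorname{lip}P_\delta u)^2\le e^{2\kappa\delta}\big(P_\delta|\nabla u|^2(x)+O(\eta^{1/4})\big),
\]
uniformly in $x$. Since $u\le P_\delta u+a'\delta$ and $X$ is a length space,
\[
Q_\eta u-u\le(P_\delta u-u)+a'\delta+\tfrac\eta2e^{2\kappa\delta}\big(P_\delta|\nabla u|^2+O(\eta^{1/4})\big).
\]
The function $P_\delta u-u$ has mean zero and is at least $-a'\delta$, so its $L^1$ norm is $O(\delta)=o(\eta)$. Dividing by $\eta$ and passing to the limit in $L^1(\mm)$ gives $\partial_tQ_tw\le\frac12|\nabla u|^2$.
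\end{proof}

\begin{lemma}[Transport of the difference]\label{transport}
Let $\chi^\pm$ be bounded and Lipschitz, and put $w_t^\pm=Q_t\chi^\pm$. Assume $\Delta w_t^\pm\ge-a(t)$ for all $t\in[0,T]$, where $a$ is bounded and Borel. Then, for every nonnegative $F\in C^1(\R)$,
\[
\int F(w_T^+-w_T^-)\,\d\mm\le\exp\Big(\int_0^Ta\Big)\int F(\chi^+-\chi^-)\,\d\mm .
\]
\end{lemma}

\begin{proof}
Put $z_t=w_t^+-w_t^-$. The function $Z(t)=\int F(z_t)\,\d\mm$ is Lipschitz. By Lemma~\ref{HL}(b), for a.e.\ $t$,
\[
Z'(t)=\frac12\int F'(z_t)\big(|\nabla w_t^+|^2-|\nabla w_t^-|^2\big)\,\d\mm
=\int\nabla F(z_t)\cdot\nabla\frac{w_t^++w_t^-}2\,\d\mm\le a(t)Z(t).\qedhere
\]
\end{proof}

We will need regularized cutoffs. Given a Lipschitz function $f_0$ with $|f_0|\le1$, let $f=\delta^{-1}\int_0^\delta P_tf_0\,\d t$. Then
\begin{equation}\label{cut}
\begin{gathered}
|f|\le1,\qquad|\Delta f|\le2/\delta,\qquad\Lip f\le e^{\kappa\delta}\Lip f_0,\\
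\mm\big(|f-f_0|>\tfrac14\big)\le16\delta\int|\nabla f_0|^2\,\d\mm .
\end{gathered}
\end{equation}
Indeed $\Delta f=(P_\delta f_0-f_0)/\delta$, and the spectral theorem gives $\|P_tf_0-f_0\|_2^2\le t\int|\nabla f_0|^2\,\d\mm$.

\subsection{Laplacian bounds via congestion}

The following lemma is proved in Appendix~\ref{A}.

\begin{lemma}\label{price}
Let $c_1,\dots,c_I:X\times X\to\R$ be continuous, bounded below, and bounded on the diagonal. Let $A,b>0$. There exist couplings $\pi_1,\dots,\pi_I$ with first marginal $\mm$ and a Borel function $p:X\to[0,\infty]$ with the following properties:
\begin{enumerate}[\rm(a)]
\item the second marginals add up to $\beta\mm$ with $\beta\in L^2(\mm)$, and $p=b(\beta-A)_+$ $\mm$-a.e.;
\item for $\pi_i$-a.e.\ $(x,y)$, the point $y$ minimizes $c_i(x,\cdot)+p$ over $X$.
\end{enumerate}
\end{lemma}

In the next statement, the logarithm of the inverse measure of an exceptional set plays the role that the dimension plays in Laplacian comparison.

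\begin{proposition}\label{cong}
Let $\psi\in C_b(X)$ and $\Lambda\ge0$. For $i=1,\dots,I$, let $0\le\tau_i\le\ell_i$ with $0<\ell_i+\tau_i\le1$, and let $f_i$ be bounded and Lipschitz with $\Delta f_i\ge-1$. Then there is a bounded Borel function $g\le\psi$ such that $\mm(g\ne\psi)\le e^{-\Lambda}$ and
\[
\Delta Q_{\ell_i}(f_i+Q_{\tau_i}g)\ge-\frac{\Lambda+\log(2I)+2\kappa+1}{\ell_i+\tau_i},\qquad i=1,\dots,I.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The function $g$.} Define
\[
c_i(x,y)=\inf_{z}\Big\{\frac{\dist^2(x,z)}{2\ell_i}-f_i(z)+\frac{\dist^2(z,y)}{2\tau_i}\Big\}.
\]
If $\tau_i=0$, we take $z=y$ and omit the last term. These costs are locally Lipschitz. Let $B=1+\|\psi\|_\infty$. Apply Lemma~\ref{price} to the costs $c_i(x,y)-\psi(y)$, with $A=Ie^\Lambda$ and $b=2B/A$, and set
\[
g=\max\{\psi-p,-B\}.
\]
Then $g\le\psi$, and $\mm(g\ne\psi)\le\mm(\beta>A)\le I/A=e^{-\Lambda}$.

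Fix $i$, drop it from the notation, and put $\theta=\ell+\tau$. The function to be estimated is
\[
w=\sup_y\{g(y)-c(\cdot,y)\}=\max\Big\{\sup_y\{\psi(y)-p(y)-c(\cdot,y)\},\ Q_\ell f-B\Big\}.
\]
Let $E=\{w>Q_\ell f-B\}$. Outside $E$, Lemma~\ref{HL}(a) gives
\[
P_\delta w-w\ge-\delta(1+\kappa/\ell)\ge-\delta(1+2\kappa)/\theta .
\]
It therefore suffices to verify \eqref{crit} for $h$ that vanishes outside $E$ and satisfies $\int h\,\d\mm=1$.

\textbf{Step 2: The entropy of the target.} For $\pi$-a.e.\ $(x,y)$ with $x\in E$, Lemma~\ref{price}(b) yields
\[
\psi(y)-p(y)-c(x,y)=w(x)\ge g(y)-c(x,y).
\]
Hence $g(y)=\psi(y)-p(y)$, so $p(y)\le2B$ and $\beta(y)\le2A$. Thus the second marginal of $\pi|_{E\times X}$ has a density $\beta_E\le2A$.

Let $\alpha=h\mm$, and let $\zeta$ be the second marginal of $h(x)\pi$. Its density is $\beta_E\bar h$, where $\bar h(y)$ is the conditional mean of $h(x)$ given $y$ under $\pi|_{E\times X}$. Jensen's inequality gives
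\begin{equation}\label{entz}
\Ent\zeta\le\Ent\alpha+\log(2A).
\end{equation}

\textbf{Step 3: Variation by the heat flow.} For $\alpha',\nu\in\mathcal P_2(X)$ put
\[
\mathcal C(\alpha',\nu)=\frac{W_2^2(\alpha',\nu)}{2\ell}-\int f\,\d\nu+\frac{W_2^2(\nu,\zeta)}{2\tau}.
\]
If $\tau=0$, only $\nu=\zeta$ is allowed and the last term is omitted. By Step 2, $w(x)=g(y)-c(x,y)$ holds $h\pi$-a.e. Choosing almost optimal points $z$ from a countable dense set, we get the first inequality below; the second follows from the definition of $w$:
\begin{equation}\label{two}
\int w\,\d\alpha\le\int g\,\d\zeta-\inf_\nu\mathcal C(\alpha,\nu),\qquad
\int w\,\d\hf_\delta\alpha\ge\int g\,\d\zeta-\inf_\nu\mathcal C(\hf_\delta\alpha,\nu).
\end{equation}

Suppose $\tau>0$ and let $\delta'=\delta\tau/\theta$. Apply \eqref{evi} between the times $\delta'$ and $\delta$, with reference measure $\hf_{\delta'}\nu$, and then \eqref{contr}. Since $\tau\le\ell$,
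\[
\frac{W_2^2(\hf_\delta\alpha,\hf_{\delta'}\nu)}{2\ell}\le\frac{W_2^2(\alpha,\nu)}{2\ell}+\frac\delta\theta\Big(\Ent\hf_{\delta'}\nu-\Ent\hf_\delta\alpha+\frac{3\kappa}2\Big)+O(\delta^2),
\]
uniformly in $\nu$. Another use of \eqref{evi} gives
\[
\frac{W_2^2(\hf_{\delta'}\nu,\zeta)}{2\tau}\le\frac{W_2^2(\nu,\zeta)}{2\tau}+\frac\delta\theta\Big(\Ent\zeta-\Ent\hf_{\delta'}\nu+\frac\kappa2\Big).
\]
Moreover $\int f\,\d\hf_{\delta'}\nu\ge\int f\,\d\nu-\delta/\theta$. When these estimates are combined, the entropy of the middle measure cancels:
\[
\inf_\nu\mathcal C(\hf_\delta\alpha,\nu)\le\inf_\nu\mathcal C(\alpha,\nu)+\frac\delta\theta\big(\Ent\zeta-\Ent\hf_\delta\alpha+2\kappa+1\big)+O(\delta^2).
\]
For $\tau=0$ this follows directly from \eqref{evi}. Insert it in \eqref{two}, divide by $\delta$ and let $\delta\downarrow0$. By \eqref{entz}, we obtain \eqref{crit} with the stated constant.
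\end{proof}

\subsection{Lower bound for separated targets}

\begin{proposition}\label{sep}
Let $\Lambda\ge1$ and $\rho,\mu_0,\mu_1\le e^\Lambda\mm$. Assume that $\mu_0,\mu_1$ are concentrated on sets $A_0,A_1$ at distance at least $r>0$. Let $R\ge\max\{r,W_2(\rho,\mu_0),W_2(\rho,\mu_1)\}$ and $n=1+\log(R/r)$. Then
\begin{equation}\label{sepa}
\G(\rho;\mu_0,\mu_1)\ge r^2e^{-Cn(\Lambda+n)}.
\end{equation}
If $X$ is of Alexandrov type, then
\begin{equation}\label{sepb}
\G(\rho;\mu_0,\mu_1)\ge c\,r^2e^{-\Lambda}/\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>\G(\rho;\mu_0,\mu_1)$. Glue two optimal geodesic plans along $\rho$. This gives a random point $x$ and random geodesics $\gamma^\sigma$ from $x$ to $y_\sigma\sim\mu_\sigma$. Kantorovich duality for $\rho$ and $(\mu_0+\mu_1)/2$ provides $\psi\in C_b(X)$ such that
\begin{equation}\label{def}
e_\sigma:=Q_1\psi(x)-\psi(y_\sigma)+\tfrac12\dist^2(x,y_\sigma)\ge0,\qquad\E(e_0+e_1)\le\eps .
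\end{equation}
Let $u=\dist(\cdot,A_0)$. Steps 1--3 prove \eqref{sepa}, and Step 4 proves \eqref{sepb}.

\textbf{Step 1: A thin cutoff.} Let $J$ be the least integer with $2^J\ge16R/r$, and put
\[
\tau=2^{-J},\qquad a=\Lambda+\log(4J+2)+18\kappa+5,\qquad N=\lceil16e^{\Lambda+Ja}\rceil .
\]
Divide $(r/4,3r/4)$ into $N$ equal open intervals. One of them, say $U$, satisfies $\mm(u\in U)\le1/N$. Let $f_0$ be the continuous function of $u$ that equals $-1$ to the left of $U$, equals $1$ to its right, and is affine on $U$. Then $\Lip f_0\le4N/r$ and $\int|\nabla f_0|^2\,\d\mm\le16N/r^2$.

Define $f$ as in \eqref{cut} with $\delta=r^2/(256N^2)$, and put $s=\delta/2$. With $E=\{|f-f_0|>\frac14\}$ we have
\[
|\Delta(sf)|\le1,\qquad\mm(E)\le1/N,\qquad\mm\big(|f|<\tfrac12\big)\le2/N .
\]
If $\kappa>0$, then $r\le1$ and $N\ge e^\kappa$, so also $s\Lip f\le1$.

\textbf{Step 2: Few points are indifferent.} Write $\theta_j=2^j\tau$. Apply Proposition~\ref{cong} with $\Lambda+3$ in place of $\Lambda$ and with the $2J+1$ triples
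\[
(\ell_i,\tau_i,f_i)=(\tau,0,0)\quad\text{and}\quad(\theta_j-\tau,\tau,\pm sf),\qquad j=1,\dots,J.
\]
With the resulting $g$, define
\[
w_\theta^\pm=Q_{\theta-\tau}(Q_\tau g\pm sf),\qquad\tau\le\theta\le1 .
\]
Then $\Delta w_{\theta_j}^\pm\ge-(a-16\kappa)/\theta_j$ for $j=0,\dots,J$. If $\kappa>0$, we also have $\Lip w_{\theta_j}^\pm\le2/\theta_j$. Lemma~\ref{HL}(a) therefore gives $\Delta w_\theta^\pm\ge-a/\theta_j$ for $\theta_j\le\theta\le\theta_{j+1}$. The integral of this bound over $[\tau,1]$ is $Ja$.

Apply Lemma~\ref{transport} with a function $0\le F\le1$ that equals $1$ on $[-s/2,s/2]$ and vanishes outside $(-s,s)$. Since $w_\tau^+-w_\tau^-=2sf$,
\begin{equation}\label{few}
\rho\big(|w_1^+-w_1^-|\le s/2\big)\le e^{\Lambda+Ja}\,\mm\big(|f|<\tfrac12\big)\le\tfrac18 .
\end{equation}

\textbf{Step 3: A small gap makes many points indifferent.} Suppose $\eps\le s/32$, and let $z_\sigma=\gamma^\sigma_{1-\tau}$. Each of the events
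\[
\{\dist(x,y_\sigma)>4R\},\qquad\{g(y_\sigma)\ne\psi(y_\sigma)\},\qquad\{z_\sigma\in E\}\qquad(\sigma=0,1)
\]
has probability at most $1/16$. For the first use Markov's inequality, and for the second use $e^\Lambda e^{-\Lambda-3}<1/16$. If the third has probability $q>0$, condition the geodesic plan on it. The conditioned plan is optimal, and \eqref{conv} gives
\[
\log\frac1{\mm(E)}\le\Lambda+\log\frac1q+\frac\kappa8 .
\]
Thus $q\le e^{\Lambda+\kappa/8}/N\le1/16$.

By \eqref{def}, with probability at least $1/2$ none of these six events occurs and $e_0+e_1\le s/4$. In that case $\dist(z_\sigma,y_\sigma)\le r/4$, and hence $f(z_0)\le-3/4$ and $f(z_1)\ge3/4$. Using the points $z_1,y_1$ in the definition of $w_1^+(x)$, we find
\[
w_1^+(x)\ge\psi(y_1)+sf(z_1)-\tfrac12\dist^2(x,y_1)\ge Q_1\psi(x)+s/2 .
\]
The points $z_0,y_0$ give the same lower bound for $w_1^-(x)$. On the other hand, $w_1^\pm\le Q_1\psi+s$ because $g\le\psi$. So $|w_1^+(x)-w_1^-(x)|\le s/2$ with probability at least $1/2$, which contradicts \eqref{few}.

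It follows that $\G\ge s/32=2^{-14}r^2/N^2$. Since $J\le Cn$, this proves \eqref{sepa}.

\textbf{Step 4: The Alexandrov case.} Now let $f_0=-1+2\min\{u/r,1\}$, and define $f$ as in \eqref{cut} with $\delta=2^{-10}r^2e^{-\Lambda}$. Then $E=\{|f-f_0|>\frac14\}$ satisfies $\mm(E)\le e^{-\Lambda}/16$, and $\Lip f\le C/r$. Put $s=c_0r^2e^{-\Lambda}/\Lambda$, where $c_0\le2^{-11}$ will be chosen below.

Apply Proposition~\ref{cong} with $\Lambda+3$ and the triples $(1,0,\pm sf)$. The functions $w^\pm=Q_1(g\pm sf)$ satisfy $\Delta w^\pm\ge-a$ with $a\le C\Lambda$. Their difference $v=w^+-w^-$ satisfies $|v|\le2s$. Test the inequality for $w^+$ with $2s+v$ and the one for $w^-$ with $2s-v$. Adding the results gives
\begin{equation}\label{grad}
\int|\nabla v|^2\,\d\mm\le4as .
\end{equation}

At almost every point of an Alexandrov space the tangent cone is Euclidean and $w^\pm$ are differentiable~\cite{Ber}. At almost every such point, $|\nabla v|$ is the norm of the differential of $v$~\cite{Che}. Let $x$ be such a point, and let $y^\pm$ be limit points of maximizing sequences for $w^\pm(x)$. Then
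\[
w^\pm(x')-w^\pm(x)\ge\tfrac12\dist^2(x,y^\pm)-\tfrac12\dist^2(x',y^\pm)\qquad\text{for all }x'.
\]
By the first variation formula, $\nabla w^\pm(x)$ is the initial velocity of any geodesic from $x$ to $y^\pm$ parametrized on $[0,1]$. Toponogov's hinge comparison~\cite{BBI} now yields $\dist(y^+,y^-)\le C|\nabla v|(x)$. Since $g\le\psi$, we also have $w^\pm(x)\le Q_1\psi(x)\pm sf(y^\pm)$.

Suppose $\eps\le s/8$. With probability at least $1/2$, we have $e_0+e_1\le s/2$, and both $y_\sigma$ lie outside $E\cup\{g\ne\psi\}$. Then
\[
w^+(x)\ge Q_1\psi(x)-e_1+sf(y_1),\qquad w^-(x)\ge Q_1\psi(x)-e_0-sf(y_0).
\]
Therefore $f(y^+)-f(y^-)\ge\frac32-\frac12=1$, and so $|\nabla v|(x)\ge cr$. This gives $\int|\nabla v|^2\,\d\mm\ge cr^2e^{-\Lambda}$, which contradicts \eqref{grad} once $c_0$ is small. Hence $\G\ge s/8$.
\end{proof}

\subsection{Stability of optimal transport}

Let $(x,y_0,y_1)$, $f$ and $\eps$ be as in Theorem~\ref{main}, and put $Y=|f(y_0)-f(y_1)|$.

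\begin{lemma}\label{tail}
Let $M\ge1$ and $q,r>0$. Suppose that, with probability at least $8q$, we have $Y>r$ and the densities of $\rho,\mu_0,\mu_1$ at $x,y_0,y_1$ are all at most $M$. Let $\Lambda=1+\log(M/q)$. Let $R\ge r$, with $R\ge1$ under {\rm(B)} and $R\ge2\sqrt\Lambda$ under {\rm(T)}. Then
\begin{equation}\label{ta}
\eps\ge q(r/8)^2e^{-Cn(\Lambda+n)},\qquad n=1+\log(8R/r).
\end{equation}
If $X$ is of Alexandrov type, then
\begin{equation}\label{tb}
\eps\ge c\,q^2r^2/(M\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Partition $\R$ into intervals of length $r/2$, with a uniformly random shift. Remove a piece of length $r/16$ at both ends of each interval, and color the remaining cores $0$ or $1$ independently and fairly. Let $A_\sigma$ be the preimage under $f$ of the cores of color $\sigma$. Then $\dist(A_0,A_1)\ge r/8$.

For fixed $y_0,y_1$ with $Y>r$, the probability that $y_0\in A_0$ and $y_1\in A_1$ is at least $\frac12\cdot\frac14$. So for some realization there is an event $\mathcal E$, of probability $q'\ge q$, on which $y_\sigma\in A_\sigma$ and the three densities are at most $M$.

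The laws $\rho',\mu_0',\mu_1'$ conditioned on $\mathcal E$ are at most $(M/q)\mm$, and the conditioned couplings are optimal. Transport $\rho'$ optimally to $(\mu_0'+\mu_1')/2$, and use the average of the two original couplings outside $\mathcal E$. This shows that
\[
\G(\rho;\mu_0,\mu_1)\ge q'\,\G(\rho';\mu_0',\mu_1').
\]
Now apply Proposition~\ref{sep}, using \eqref{tal} to bound $W_2(\rho',\mu'_\sigma)$ under (T).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{tal}, $\E Y^2\le32H$ in case (i), and $\E Y^2\le16(1+\log M)$ in the other cases. In cases (i) and (ii) we may therefore assume that $L$ is large, so that $\eps\le2e^{-L}$.

\emph{Case} (i). Let $R=1$ under (B) and $R=4\sqrt L$ under (T). For $R/L\le r\le R$, put $n=1+\log(8R/r)$ and $\lambda=c_1L/n$. Take $M=e^\lambda$ and $q=e^{-\lambda}$ in Lemma~\ref{tail}. For large $L$ we have $n\le\lambda$, and the right side of \eqref{ta} is at least $\exp(-Cc_1L-2\log(8L))$. This exceeds $2e^{-L}$ if $c_1$ is small, so the hypothesis of the lemma fails.

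A measure of entropy at most $H$ gives mass at most $(H+1)/\lambda$ to the set where its density exceeds $e^\lambda$. Thus
\[
\mathsf P(Y>r)\le8e^{-\lambda}+\frac{3(H+1)}\lambda\le\frac{CH}L\Big(1+\log\frac{8R}r\Big).
\]
Integration in $r$ gives $\E\min\{Y,R\}\le CHR/L$. Under (B) we have $Y\le R$. Under (T) we add $\E(Y-R)_+\le\E Y^2/R\le CH/\sqrt L$.

\emph{Case} (ii). Take $\lambda=c_1\sqrt L$, $r=e^{-\lambda}$, $q=Me^{-\lambda}$ and $R=4\sqrt L$. For large $L$, the right side of \eqref{ta} is at least $e^{-C\lambda^2}$, which exceeds $2e^{-L}$ if $c_1$ is small. So $\mathsf P(Y>r)\le8Me^{-\lambda}$, and the Cauchy--Schwarz inequality gives $\E Y\le CMe^{-\lambda/2}$.

\emph{Case} (iii). If $M\eps\ge1$, then $1+\log M\le3M\eps L$, and the second moment bound suffices. Otherwise let $q=\mathsf P(Y>r)/8$. If $q\ge\eps$, then $\Lambda\le3L$. In all cases \eqref{tb} therefore gives
\[
\mathsf P(Y>r)\le8\eps+C\sqrt{M\eps L}\,/\,r .
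\]
Integrate this over $\eps^{1/2}\le r\le\eps^{-1/2}$. The two remaining ranges of $r$ contribute at most $\sqrt\eps\,(1+\E Y^2)\le C\sqrt\eps\,L$.
\end{proof}

For bounded densities, the next lemma converts $W_1$ estimates into estimates of transport costs.

\begin{lemma}\label{lip}
Let $\rho,\mu,\mu'\le M\mm$, let $0<t\le1$, and put $R^2=4(1+\log(M/t))$. Then
\[
|W_2^2(\rho,\mu')-W_2^2(\rho,\mu)|\le4R\,W_1(\mu,\mu')+tR^2 .
\]
\end{lemma}

\begin{proof}
Take a triple $(x,y,y')$ in which $(x,y)$ is $W_2$-optimal for $(\rho,\mu)$ and $(y,y')$ is $W_1$-optimal for $(\mu,\mu')$. The event $\{\dist(x,y)>R\}$ has probability at most $t$. Otherwise the optimal coupling conditioned on it would violate \eqref{tal}.

Hence the event that $\dist(x,y)>R$ or $\dist(y,y')>R$ has probability $q\le t+W_1(\mu,\mu')/R$. Outside this event, $\dist^2(x,y')\le\dist^2(x,y)+3R\,\dist(y,y')$. On it, recouple $x$ and $y'$ optimally. By \eqref{tal} this costs at most
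\[
4q\big(1+\log(M/q)\big)\le\max\{q,t\}R^2\le tR^2+R\,W_1(\mu,\mu').
\]
Finally, exchange $\mu$ and $\mu'$.
\end{proof}

\subsection{Stability of barycenters}

\begin{proof}[Proof of Theorem~\ref{bary}]
\textbf{Step 1: Existence and a priori bounds.} Here we follow the idea of~\cite{HLZ}. Let $\bar H=\int\Ent\rho\,\d\PP$ and $V=\inf\Var_\PP<\infty$. If $\Var_\PP(\mu)\le V+\eps$, integrating \eqref{evi} against $\PP$ gives
\begin{equation}\label{jen}
V\le\Var_\PP(\hf_t\mu)\le V+\eps+2t\big(\bar H-\Ent\hf_t\mu+\kappa/2\big).
\end{equation}
Taking $t=\sqrt\eps\to0$ produces a minimizing sequence of bounded entropy. This sequence is tight, so a barycenter exists by lower semicontinuity. Taking $\eps=0$ and $t\downarrow0$ shows that every barycenter $\mu_\PP$ satisfies $\Ent\mu_\PP\le\bar H+\kappa/2$.

Suppose that $\rho\le M\mm$ almost surely, and let $q=\mu_\PP(A)>0$. Choose optimal plans from $\mu_\PP$ to $\rho$, measurably in $\rho$, and condition them to start in $A$. Their endpoints $\rho_A$ satisfy $\rho_A\le(M/q)\mm$. The measure $q^{-1}\mu_\PP|_A$ is a barycenter of the law of $\rho_A$, since otherwise replacing $\mu_\PP|_A$ would lower $\Var_\PP$. The entropy bound gives $\log(1/\mm(A))\le\log(M/q)+\kappa/2$. Thus $\mu_\PP\le e^{\kappa/2}M\mm$.

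Multiplying $H$ or $M$ by a factor depending on $\kappa$ affects only the constants. We may therefore treat barycenters as members of the relevant class.

\textbf{Step 2: The variance inequality.} If $\Var_\PP(\mu)\le V+\eps$, then
\[
\int\G(\rho;\mu_\PP,\mu)\,\d\PP(\rho)=\tfrac12V+\tfrac12\Var_\PP(\mu)-\Var_\PP\big(\tfrac{\mu_\PP+\mu}2\big)\le\frac\eps2 .
\]
By Markov's inequality, some $\rho$ satisfies $\G(\rho;\mu_\PP,\mu)\le\eps$ together with $\Ent\rho\le3H$ in case (i), or with $\rho\le M\mm$ in the other cases. Now \eqref{W1} proves \eqref{var}. Letting $\eps\downarrow0$ proves uniqueness.

In case (iii) with $M\eps<1$, the $W_2$ bound follows from Lemma~\ref{lip} with $\rho=\mu$, $\mu'=\mu_\PP$ and $t=\eps$. For $M\eps\ge1$ it follows from \eqref{tal}.

\textbf{Step 3: Perturbation of the law.} Put $\Phi(\rho)=W_2^2(\mu_\QQ,\rho)-W_2^2(\mu_\PP,\rho)$, and let $(\rho,\rho')$ be an optimal coupling for $W_1(\PP,\QQ)$. Since $\int\Phi\,\d\QQ\le0$,
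\[
\Var_\PP(\mu_\QQ)-V\le\E|\Phi(\rho)-\Phi(\rho')| .
\]
Let $S$ be the sum of the $W_2$ distances from $\mm$ to $\rho,\rho',\mu_\PP,\mu_\QQ$. The triangle inequality gives
\[
|\Phi(\rho)-\Phi(\rho')|\le CS\min\{W_2(\rho,\rho'),W_2(\mu_\PP,\mu_\QQ)\}.
\]
For bounded densities, $S\le C\sqrt{\log(eM)}$. In case (i), $\E S^2\le CH$ and $W_2(\mu_\PP,\mu_\QQ)\le C\sqrt H$; we bound the minimum by the geometric mean and use the Cauchy--Schwarz inequality. This gives the stated values of $\eps$.
\end{proof}

\section{Statistical Applications}\label{s3}

\subsection{Dimension-free rates for empirical barycenters}

\begin{proof}[Proof of Theorem~\ref{stat}]
Again $D=1$. Put $\lambda=\log(eMN)$. All the barycenters below are at most $e^{\kappa/2}M\mm$. We use Lemma~\ref{lip} with this bound and $t=1/N$, so that $1\le R^2\le C\lambda$.

Let $\mu=\mu_{\PP_N}$. Let $\mu'$ be the empirical barycenter after the sample $\rho_1$ is replaced by an independent copy $\rho_1'$, and put $w=W_1(\mu,\mu')$. Since $\mu'$ is optimal for the modified sample,
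\begin{align*}
\Var_{\PP_N}(\mu')-\Var_{\PP_N}(\mu)
&\le\frac1N\big[W_2^2(\mu',\rho_1)-W_2^2(\mu,\rho_1)+W_2^2(\mu,\rho_1')-W_2^2(\mu',\rho_1')\big]\\
&\le\frac{8Rw}N+\frac{2R^2}{N^2}.
\end{align*}
Apply \eqref{var} to $\PP_N$, with the last expression as $\eps$. Since $\eps\ge N^{-2}$, we obtain $w^2\le CM\lambda^3(Rw/N+R^2/N^2)$. Hence $w\le CM\lambda^3R/N$ almost surely.

The measure $\mu'$ has the same law as $\mu$ and is independent of $\rho_1$. By exchangeability and Lemma~\ref{lip},
\[
\E\big[\Var_\PP(\mu)-\Var_{\PP_N}(\mu)\big]=\E\big[W_2^2(\mu',\rho_1)-W_2^2(\mu,\rho_1)\big]\le CM\lambda^4/N .
\]
Also $\E\Var_{\PP_N}(\mu)\le\E\Var_{\PP_N}(\mu_\PP)=\Var_\PP(\mu_\PP)$. So the excess $\xi=\Var_\PP(\mu)-\Var_\PP(\mu_\PP)$ satisfies $\E\xi\le CM\lambda^4/N$.

Now \eqref{var} with $\eps=\xi+1/N$ gives $W_1^2(\mu,\mu_\PP)\le CM\lambda^3(\xi+1/N)$, which proves the first estimate. The second follows from the bound $W_2^2(\mu,\mu_\PP)\le4R\,W_1(\mu,\mu_\PP)+R^2/N$ of Lemma~\ref{lip}.
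\end{proof}

\subsection{Passage to the Wiener space}

\begin{proof}[Proof of Theorem~\ref{wiener}]
Write $\mu^{(n)}$ for the marginal of $\mu$ on the first $n$ coordinates. By tightness of couplings and lower semicontinuity,
\[
W_p(\mu^{(n)},\nu^{(n)})\uparrow W_p(\mu,\nu)\quad(p=1,2),\qquad\Ent\mu^{(n)}\uparrow\Ent\mu;
\]
see~\cite{FU}. Density bounds pass to marginals. The Gaussian space $\R^n$ is of Alexandrov type and satisfies (T) with $D=\sqrt2$. Hence \eqref{W1}, the inequality in (T), and Lemma~\ref{lip} pass to the limit.

Let $\nu_n$ be the barycenter of the law of $\rho^{(n)}$, and let $V_n$ be its variance. Then $V_n\le V_{n+1}\le V:=\inf\Var_\PP$. Extend $\nu_n$ by independent Gaussian coordinates. The extensions have entropy at most $\bar H$, and density at most $M$ in case (iii). A weak limit point $\mu_\PP$ inherits these bounds. For each $k$, lower semicontinuity gives
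\[
\int W_2^2(\mu_\PP^{(k)},\rho^{(k)})\,\d\PP(\rho)\le\lim_nV_n .
\]
Thus $\mu_\PP$ is a barycenter and $V_n\uparrow V$.

If $\mu$ is any barycenter, then $\mu^{(n)}$ has excess at most $V-V_n$. The Ornstein--Uhlenbeck flow commutes with taking marginals. So \eqref{jen} gives, for $k\le n$,
\[
\Ent\hf_t\mu^{(k)}\le\Ent\hf_t\mu^{(n)}\le\bar H+\frac{V-V_n}{2t}.
\]
Letting $n\to\infty$, then $t\downarrow0$, and then $k\to\infty$, we get $\Ent\mu\le\bar H$.

Steps 2 and 3 of the proof of Theorem~\ref{bary}, and the proof of Theorem~\ref{stat}, use only the facts just established. They apply without change.
\end{proof}

\begin{appendices}
\section{The congestion price}\label{A}

\begin{proof}[Proof of Lemma~\ref{price}]
Consider $I$-tuples of couplings with first marginal $\mm$ whose second marginals add up to $\beta\mm$ with $\beta\in L^2(\mm)$. Among them, minimize
\[
\sum_{i=1}^I\int c_i\,\d\pi_i+\frac b2\int(\beta-A)_+^2\,\d\mm .
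\]
The diagonal couplings give a finite value. Along a minimizing sequence, $\beta$ is bounded in $L^2(\mm)$, so the couplings are tight. Both terms are lower semicontinuous, and a minimizer exists. Let $p$ be a Borel representative of $b(\beta-A)_+$.

Let $\pi'$ be a coupling of finite cost, with first marginal $\mm$ and with second marginal of square-integrable density. Differentiating along the segment from $\pi_i$ to $\pi'$ gives
\begin{equation}\label{fo}
\int\big(c_i(x,y)+p(y)\big)\,\d\pi_i\le\int\big(c_i(x,y)+p(y)\big)\,\d\pi'.
\end{equation}

Form the countable family of sets $U\cap\{p<q\}$, where $U$ runs over a countable base of balls and $q$ is rational. Redefine $p$ to be $+\infty$ on the union of the null sets in this family. For each set $S$ of positive measure in the family, we claim that
\[
c_i(x,y)+p(y)\le\frac1{\mm(S)}\int_S\big(c_i(x,\cdot)+p\big)\,\d\mm\qquad\text{for $\pi_i$-a.e.\ }(x,y).
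\]
Otherwise, redirect the violating pairs to the normalized restriction of $\mm$ to $S$. This contradicts \eqref{fo}.

If $p(y')<\infty$, every set of the family with $y'\in U$ and $q>p(y')$ has positive measure. Shrink $U$ to $y'$ and let $q\downarrow p(y')$. By continuity of $c_i$, we obtain $c_i(x,y)+p(y)\le c_i(x,y')+p(y')$. The exceptional set of pairs does not depend on $y'$, which proves (b).
\end{proof}

\section{Optimality of the moduli}\label{B}

\begin{proof}[Proof of Proposition~\ref{sharp}]
\emph{The entropy class.} We smooth the familiar example of a rotating pair of atoms; compare~\cite{Let}. Let $h\downarrow0$ and $q=1/\log(1/h)$. On the square $[-30,30]^2$ with normalized area, take $a=1$. On the Gaussian plane, take $a=q^{-1/2}$.

Let $\nu$ be uniform on the unit disc, and let $o=(20a,0)$. For $v\in\R^2$, let $\nu_v$ be uniform on the union of the discs of radius $h$ about $o+v$ and $o-v$. Define
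\[
\rho=(1-q)\nu+q\nu_{(a,0)},\qquad\rho_\pm=(1-q)\nu+q\nu_{(\pm10h,a)} .
\]
These measures have bounded entropy as $h\downarrow0$. The laws $\PP_\pm=\frac12(\delta_\rho+\delta_{\rho_\pm})$ satisfy $W_1(\PP_+,\PP_-)\le10h$.

Monotonicity of optimal plans forbids any exchange of mass between the unit disc and the small discs. It also forces the right disc of $\rho$ to go to the upper disc of $\rho_+$, and to the lower disc of $\rho_-$. The barycenters are the midpoints of these transports. Outside the unit disc, $\mu_{\PP_+}$ has mass $q$ within $O(h)$ of $o\pm\frac a2(1,1)$, while $\mu_{\PP_-}$ has mass $q$ within $O(h)$ of $o\pm\frac a2(1,-1)$. Hence
\[
W_1(\mu_{\PP_+},\mu_{\PP_-})\ge qa/2 .
\]
This is of order $1/\log(1/h)$ on the square and of order $1/\sqrt{\log(1/h)}$ on the Gaussian plane. The excess of $\mu_{\PP_-}$ for $\PP_+$ is $O(h)$, so the same example applies to \eqref{var}.

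\emph{Bounded densities.} Work on the same square. Put $S=[-2,-1]\cup[1,2]$ and $T=[-\frac32,-\frac12]\cup[\frac12,\frac32]$. Let $\rho_1$ and $\rho_2$ be uniform on $S\times[-1,1]$ and $[-1,1]\times S$. The optimal map acts coordinatewise, so the barycenter $\mu$ of $\PP=\frac12(\delta_{\rho_1}+\delta_{\rho_2})$ is uniform on $T\times T$.

For small $t>0$, let $\mu_t=(1+t\operatorname{sgn}(y_1y_2))\mu$. Any coupling of $\mu$ and $\mu_t$ moves mass at least $t/2$ between distinct squares. So $W_1(\mu,\mu_t)\ge t/2$ and $W_2^2(\mu,\mu_t)\ge t/2$.

Let $G(t)$ be the squared $W_2$ distance between the uniform law on $[-1,1]$ and the law on $T$ with density $(1+t\operatorname{sgn}y)/2$. The quantile formula shows that $G$ is smooth near $0$, with $G(0)=\frac14$. Transporting the two halves of $\rho_i$ separately gives
\[
W_2^2(\rho_i,\mu_t)\le\tfrac14+\tfrac12\big(G(t)+G(-t)\big)=W_2^2(\rho_i,\mu)+O(t^2).
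\]
Thus the excess of $\mu_t$ is $O(t^2)$, which proves the last assertion.
\end{proof}
\end{appendices}

\end{document}
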